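\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\openone}

\begin{document}

\title{Multipartite purification protocols: near-optimal thresholds beyond locally reconstructible graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A purification protocol and an upper bound are given for arbitrary graph states subject to local $Z$-noise. For every triangle-free graph, and so every two-colorable one, they determine the distance of the optimal error threshold from $1/2$ to within logarithmic factors. For almost all graphs the threshold tends to $1/2$. We also find thermal graph states that cannot be purified although no bipartition has a positive partial transpose, and we obtain the exact threshold of every two-colorable graph state under global depolarizing noise.
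\end{abstract}

\maketitle

\section{Introduction}

Graph states are a basic resource for quantum communication and computation, and they are noisy by the time they have been distributed. Purification trades many noisy copies for one good copy. The largest error rate at which this is possible depends only on the graph and the noise model, but it is rarely known.

Recurrence protocols were developed first for two-colorable graphs \cite{DAB,ADB} and then for all graphs \cite{Krus}, and their efficiency has since been improved \cite{Goyal,Stl}. Optimality was addressed in \cite{KPDB} and by Kay and Pachos \cite{KP}. They showed that under local $Z$-noise of probability $p$, every connected graph state can be purified if $p<1-1/\sqrt2\approx0.29$, and that this is optimal for locally reconstructible (LR) graphs. Those graphs are an exponentially small fraction of the total. For the rest, \cite{KP} gives an upper bound that approaches $1/2$ as the minimum degree grows, while the standard recurrence protocol stays at $0.29$ for every two-colorable graph. Higher thresholds follow for special cases, such as graphs equivalent to GHZ states \cite{DC}, but we know of no general improvement. Upper bounds have come from separability or a positive partial transpose (PPT) across some bipartition \cite{KP,HDB,Kay}.

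Here we show that the threshold is governed by a parameter $d(G)$, which equals 1 exactly for LR graphs. For a connected triangle-free graph with $N$ vertices and $d=d(G)\geq2$,
\begin{equation}
\frac1{e(2d-1)}\leq 1-2p_{\text{threshold}}\leq\frac{15\ln N\ln d}{d}.
\label{eq:intro}
\end{equation}
For graphs with triangles, the right-hand side is replaced by a quantity of the order of its square root. The main contribution is the protocol behind the second inequality. It fuses many noisy GHZ states, none of which need be purifiable, in proportions set by a random walk. We also show that the PPT condition can misjudge $1-2p_{\text{threshold}}$ by an unbounded factor. This realizes, for thermal noise, a possibility raised in \cite{KP}.

Section~\ref{sec:graphs} fixes notation and defines $d(G)$. Section~\ref{sec:protocols} contains the protocol and the upper bound. Section~\ref{sec:models} derives the thresholds for local $Z$-noise, compares them with the PPT condition, and treats global depolarizing noise.

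\section{Graph States}\label{sec:graphs}

Let $G$ be a connected graph on $N\geq2$ vertices. The state $\ket G$ is stabilized by $K_v=X_v\prod_{w\sim v}Z_w$, and we write $K_S=\prod_{v\in S}K_v$. Independent $Z$-errors of probability $0<p<1/2$ produce the thermal state
$$
\rho_G=2^{-N}\prod_v(\id+sK_v),\qquad s=1-2p.
$$
We call $s$ the bias and put $t=p/(1-p)=(1-s)/(1+s)$. If $e(z)$ counts the edges within the support of a bit string $z$, then
\begin{equation}
\bra z\rho_G\ket{z'}=2^{-N}(-1)^{e(z)+e(z')}s^{|z\oplus z'|}.
\label{eq:elements}
\end{equation}
Projecting a qubit onto $\ket0$ deletes its vertex, and a controlled-phase gate toggles an edge. Neither operation changes the noise on the remaining qubits.

\subsection{The Cut Degree}

\begin{definition}
The cut degree $d(G)$ is the smallest $d$ for which the vertices can be split into two non-empty sets such that no vertex has more than $d$ neighbors in the opposite set.
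\end{definition}

Such a split is known in graph theory as a $d$-cut \cite{GS}. The LR graphs of \cite{KP} are those with $d(G)=1$. We write $\mathcal K_{a,b}$ for the complete two-colorable graph with classes of sizes $a$ and $b$.

\section{Purification Protocols}\label{sec:protocols}

Each vertex is a party, and holds the corresponding qubit of every copy. Operations are perfect. A state is \emph{purifiable} if stochastic local operations and classical communication on finitely many copies can reach fidelity arbitrarily close to 1 with $\ket G$. Local dephasing lowers $s$, so there is a threshold bias $s_c(G)=1-2p_{\text{threshold}}$ above which $\rho_G$ is purifiable and below which it is not.

\subsection{Joining Parties}

Two parties can be \emph{joined} if, with the help of the others, they can obtain Bell pairs of fidelity arbitrarily close to 1. They may then be treated as a single party. Indeed, any later step uses finitely many teleportations and succeeds with positive probability, so its output depends continuously on the Bell pairs. A state is purifiable exactly when all the vertices can be joined. In particular, it must be distillable across every bipartition \cite{KP}.

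Suppose there are currently $M$ parties, and let $\sigma$ be an unnormalized state of one qubit per party. Define
$$
\Delta=|\bra{0\ldots0}\sigma\ket{1\ldots1}|,\qquad W(y)=\bra y\sigma\ket y.
$$
Two such states can be \emph{fused}: each party applies $\ket0\bra{00}+\ket1\bra{11}$. This multiplies the density matrices entry by entry, so both $\Delta$ and $W$ multiply. The following criterion is due to D\"ur and Cirac \cite{DC}.

\begin{lemma}\label{lem:dc}
If the parties can prepare $\sigma$, and $\Delta>W(y)$ whenever $y_U\neq y_V$, then $U$ and $V$ can be joined.
\end{lemma}
\begin{proof}
Fuse $n$ copies. Apply local phase gates whose angles are uniformly random subject to summing to zero. This removes all off-diagonal entries except the two between $\ket{0\ldots0}$ and $\ket{1\ldots1}$. Now project every party except $U$ and $V$ onto $\ket0+\ket1$. The remaining state has coherence $\Delta^n$ between $\ket{00}$ and $\ket{11}$. Its populations in $\ket{01}$ and $\ket{10}$ are at most $2^{M-2}\max_{y_U\neq y_V}W(y)^n$. For large $n$ it is therefore an entangled two-qubit state, and all such states are distillable \cite{HHH97}.
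\end{proof}

\subsection{Star-based Purification}

A \emph{star} is a vertex $u$ together with a set $L$ of its neighbors, called leaves. Given an assignment $y$ of bits to the parties, let $k(y)$ count the leaves whose party has a different bit from the party of $u$.

\begin{lemma}\label{lem:star}
For any star, the parties can prepare a state with $\Delta=s$ and $W(y)=\tau^{k(y)}$, where $\tau=(1-s^2)/(1+s^2)$. If every edge inside $L$ has both ends in one party, they can instead obtain $\tau=t$.
\end{lemma}
\begin{proof}
Delete all vertices outside $L\cup\{u\}$. In the second case, remove the edges inside $L$ by controlled-phase gates. In the general case, cut the subgraph induced on $L$ from a second copy, and fuse the two qubits at each leaf, much as in \cite{Krus}. By Eqn.~(\ref{eq:elements}) the edges inside $L$ cancel, the leaves acquire bias $s^2$, and $u$ keeps bias $s$.

Hadamard gates on the leaves now give a GHZ state. It has a phase flip of bias $s$, and an independent bit flip of odds $\tau$ on each leaf. Normalize the all-zero population to 1. A party holding several of these qubits projects them onto the span of $\ket{0\ldots0}$ and $\ket{1\ldots1}$. A party holding none prepares $\ket0+\ket1$.
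\end{proof}

Put $\kappa=\ln s/\ln\tau$, so that $\Delta>W(y)$ exactly when $k(y)>\kappa$. We write $\kappa_1$ for its value at $\tau=t$ and $\kappa_2$ for its value at $\tau=(1-s^2)/(1+s^2)$. Since $\ln\frac{1+z}{1-z}\geq2z$,
\begin{equation}
\kappa_1\leq\frac{\ln(1/s)}{2s},\qquad\kappa_2\leq\frac{\ln(1/s)}{2s^2}.
\label{eq:kappa}
\end{equation}
One star helps only across bipartitions that cut many of its leaves. As in the activation of multipartite bound entanglement \cite{DCact}, different states can be made responsible for different bipartitions.

\begin{lemma}\label{lem:mix}
Take stars with a common value of $\tau$, and a rational probability distribution $\alpha$ on them. If $\sum_j\alpha_jk_j(y)>\kappa$ whenever $y_U\neq y_V$, then $U$ and $V$ can be joined.
\end{lemma}
\begin{proof}
Fuse $n\alpha_j$ copies of star $j$, where $n$ is a common denominator. Then $\Delta=\tau^{n\kappa}$ and $W(y)=\tau^{n\sum_j\alpha_jk_j(y)}$, so Lemma~\ref{lem:dc} applies.
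\end{proof}

Two special cases will be used repeatedly.

(R1) If a vertex has more than $\kappa_1$ neighbors in one other party, the two parties can be joined. A single star suffices.

(R2) Two vertices with more than $2\kappa_2$ common neighbors can be joined. If those neighbors are pairwise non-adjacent, more than $2\kappa_1$ suffice. To see this, give weight $1/2$ to each of the two stars on the common neighbors. Every leaf disagrees with exactly one center.

In general the stars must be spread through the whole graph.

\begin{theorem}\label{thm:protocol}
Let $\kappa=\kappa_1$ if $G$ is triangle-free, and $\kappa=\kappa_2$ otherwise. If $d(G)>30\kappa\ln N$, then all the vertices can be joined.
\end{theorem}
\begin{proof}
Write $d=d(G)$. Every star is available with this $\kappa$, because neighborhoods in a triangle-free graph contain no edges. It is enough to show that, for any grouping of the vertices into $M\geq2$ parties, some two parties can be joined.

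If a vertex has more than $\kappa$ neighbors in one other party, a single star does this. Suppose that there is no such vertex. For each party $U$, some vertex has at least $d$ neighbors across the bipartition separating $U$ from the rest. Since $d>\kappa$, that vertex lies in $U$. Let it be the center of a star whose leaf set $L_U$ consists of exactly $d$ neighbors outside $U$. Define a Markov chain on the parties by
$$
P(U,V)=|L_U\cap V|/d\leq\kappa/d<1/10.
$$
The number $k_U(y)/d$ is then the probability that one step from $U$ changes the bit $y$.

\emph{Two walks overlap quickly.} We use the entropy method for random walks \cite{KV,BDKY}. Let $q_U^j=P^j(U,\cdot)$, and let $\|\cdot\|$ denote total variation distance. As $q_U^{j+1}=\sum_VP(U,V)q_V^j$, the Shannon entropy $H$ and relative entropy $D$ satisfy
$$
H(q_U^{j+1})=\sum_VP(U,V)\left[H(q_V^j)+D(q_V^j\|q_U^{j+1})\right].
$$
Suppose that $\|q_V^j-q_{V'}^j\|>2/3$ for all $V\neq V'$. Then at most one $q_V^j$ is within $1/3$ of $q_U^{j+1}$. By Pinsker's inequality the others have $D\geq2/9$, and their total weight is at least $9/10$. Hence
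$$
\min_UH(q_U^{j+1})\geq\min_UH(q_U^j)+1/5.
$$
No entropy exceeds $\ln N$. There are therefore parties $U\neq V$ and a time $1\leq\ell\leq5\ln N$ with $\|q_U^\ell-q_V^\ell\|\leq2/3$.

\emph{The walks supply the weights.} Give the star of party $R$ the weight
$$
\alpha_R=\frac1{2\ell}\sum_{j=0}^{\ell-1}\left[q_U^j(R)+q_V^j(R)\right].
$$
Take any $y$ with $y_U\neq y_V$, and run a walk of $\ell$ steps from each of $U$ and $V$. The expected total number of bit changes is $2\ell\sum_R\alpha_Rk_R(y)/d$. This is at least the probability that the first walk ends on the bit $y_V$ plus the probability that the second ends on the bit $y_U$. That sum is at least $1-\|q_U^\ell-q_V^\ell\|\geq1/3$. Thus
$$
\sum_R\alpha_Rk_R(y)\geq\frac d{6\ell}\geq\frac d{30\ln N}>\kappa,
$$
and Lemma~\ref{lem:mix} joins $U$ and $V$.
\end{proof}

\subsection{Upper-Bound from the Cut Degree}

Across a fixed bipartition, only the crossing edges matter, so we need a separability bound for graphs of bounded degree. We adapt the pinning argument of Bakshi \emph{et al.}\ \cite{BLMT}. Kiani \cite{Kiani} obtains the same constant for general Pauli Hamiltonians, in terms of the number of terms that each term overlaps. For graph states only adjacent stabilizers need be counted. Trees were solved exactly in \cite{Kay}.

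\begin{lemma}\label{lem:sep}
Let $H$ have maximum degree at most $d$. If, for some $0<\gamma<1$,
$$
s\leq\gamma^d\quad\text{and}\quad s\leq\gamma^{d-1}\frac{1-\gamma}{1+\gamma},
$$
then $\rho_H$ is fully separable.
\end{lemma}
\begin{proof}
For a vertex set $R$, let $\rho_R=\prod_{v\in R}(\id+sK_v)$. Let $\mathcal C_R$ be the convex cone generated by products $\prod_i(\id+c_iK_{S_i})$, where $|c_i|\leq1$ and the sets $S_i\subseteq R$ are disjoint with no edges between them. Two such $K_{S_i}$ overlap only where both act as $Z$. Each product is thus diagonal in a product basis, and is fully separable.

We prove the following by induction on $|R|$. If $S$ is disjoint from $R$ and has at most $n$ neighbors in $R$, and $|c|\leq\gamma^n$, then $(\id+cK_S)\rho_R\in\mathcal C_{R\cup S}$. The lemma is the case $S=\emptyset$, $c=0$, and the claim is trivial for $R=\emptyset$.

If $S$ has no neighbor in $R$, pick any $v\in R$. Since $s\leq\gamma^d$, induction gives $\rho_R=(\id+sK_v)\rho_{R\setminus v}\in\mathcal C_R$. Multiplying by $\id+cK_S$ proves the claim.

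Otherwise pick $v\in R$ adjacent to $S$, and expand
$$
(\id+cK_S)(\id+sK_v)=\id+cK_S+sK_v+csK_{S\cup v}.
$$
The sets $S$, $\{v\}$ and $S\cup v$ have at most $n-1$, $d-1$ and $n+d-2$ neighbors in $R\setminus v$. Moreover,
$$
\frac{|c|}{\gamma^{n-1}}+\frac s{\gamma^{d-1}}+\frac{|c|s}{\gamma^{n+d-2}}\leq\gamma+\frac{(1+\gamma)s}{\gamma^{d-1}}\leq1.
$$
The expansion is therefore a convex combination of $\id$, $\id\pm\gamma^{n-1}K_S$, $\id+\gamma^{d-1}K_v$ and $\id\pm\gamma^{n+d-2}K_{S\cup v}$. Induction applies to each of these multiplied by $\rho_{R\setminus v}$.
\end{proof}

For $d=1$, the choice $\gamma=\sqrt2-1$ allows $s=\sqrt2-1$, which is the LR threshold. For $d\geq2$, the choice $\gamma=1-1/d$ allows $s=1/[e(2d-1)]$.

\section{Thresholds for Various Error Models}\label{sec:models}

\subsection{Local $Z$-Noise}

\begin{theorem}\label{thm:main}
Let $G$ be connected with $d=d(G)\geq2$. Then
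$$
\frac1{e(2d-1)}\leq s_c(G)\leq\sqrt{\frac{8\ln N\ln d}d}.
$$
If $G$ is triangle-free, then also $s_c(G)\leq15\ln N\ln d/d$.
\end{theorem}
\begin{proof}
Take a bipartition attaining $d(G)$, and let each side remove its internal edges. What remains has maximum degree $d$, so Lemma~\ref{lem:sep} gives the first inequality.

We may assume that the stated values of $s$ are below 1. If $s^2=8\ln N\ln d/d$, then $\ln(1/s)<\frac12\ln d$, and Eqn.~(\ref{eq:kappa}) gives $\kappa_1\leq\kappa_2<d/(32\ln N)$. If $s=15\ln N\ln d/d$, then $\ln(1/s)<\ln d$, and $\kappa_1<d/(30\ln N)$. Theorem~\ref{thm:protocol} applies in both cases.
\end{proof}

Hence $p_{\text{threshold}}$ can approach $1/2$ only if $d\to\infty$, and it does so whenever $d/(\ln N\ln\ln N)\to\infty$. For small $d$, the earlier bound $s_c\leq\sqrt2-1$ remains the better one.

The protocol is exactly optimal for many graphs that are not LR. For minimum degree $\delta$, Sec.~IV\,A of \cite{KP} shows that purification is impossible when $s\leq t^\delta$, that is, when $\kappa_1\geq\delta$.

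\begin{corollary}\label{cor:exact}
Let $G$ have minimum degree $\delta$, and a non-empty set of vertices $S$ satisfying one of the following:

(i) any two vertices of $S$ have at least $2\delta$ pairwise non-adjacent common neighbors;

(ii) $S$ induces a connected triangle-free graph of cut degree at least $30\delta\ln|S|$.

Suppose the other vertices can be added to $S$ one at a time, each having at least $\delta$ neighbors among those already present. Then $\rho_G$ is purifiable if and only if $s>t^\delta$.
\end{corollary}
\begin{proof}
If $\kappa_1<\delta$, then (R2) or Theorem~\ref{thm:protocol} joins $S$, and (R1) joins each further vertex.
\end{proof}

For example, $\mathcal K_{\delta,b}$ with $b\geq2\delta$ has its threshold exactly at $(1-2p)(1-p)^\delta=p^\delta$. This gives $p\approx0.352$ for $\delta=2$, and $s_c\sim\ln\delta/(2\delta)$ for large $\delta$.

Typical graphs are also easy to treat. Choose a two-colorable graph uniformly at random, with $n$ vertices of each color. By the Chernoff bound, with probability tending to 1, all degrees are $(\frac12+o(1))n$ and any two vertices of one color have $(\frac14+o(1))n$ common neighbors. The minimum-degree bound, together with (R2) and (R1), gives
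$$
(1-o(1))\frac{\ln n}n\leq s_c\leq(4+o(1))\frac{\ln n}n.
$$
For a uniformly random graph on $N$ vertices, (R2) likewise gives $s_c^2\leq(2+o(1))\ln N/N$.

The factor $\ln d$ between the two sides of Eqn.~(\ref{eq:intro}) is unavoidable. The graph $\mathcal K_{d,2d}$ has cut degree $d$ and $s_c\sim\ln d/(2d)$. For the other extreme, take two copies of $\mathcal K_{q,q}$ with $q=4d^2$, and connect $d$ vertices of one color in the first to $d$ vertices of one color in the second by all possible edges. The cut degree is again $d$, since any split of $\mathcal K_{q,q}$ leaves a vertex with $q/2$ or more neighbors across it.

At $s=1/(2d)$, rules (R2) and (R1) join each copy. Each side then removes its internal edges and projects its $d$ connecting qubits onto the span of $\ket+^{\otimes d}$ and $\ket-^{\otimes d}$. This leaves a two-qubit graph state whose errors have odds $t^d\leq1/e<\sqrt2-1$, and that state is purifiable. So here $s_c\leq1/(2d)$, and the first inequality of Theorem~\ref{thm:main} is sharp up to a constant.

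\subsection{Comparison to the Partial Transpose Condition}

Kay and Pachos observed that their bound could improve on the PPT condition if undistillable states with non-positive partial transpose (NPT) exist. Faisal has now shown that they do \cite{Faisal}. If arbitrary correlated noise is allowed, graph-state examples follow at once, since Werner states of dimension $2^n$ are diagonal in a Bell basis. We show that independent $Z$-noise is enough.

Let $m=2^n$, with $n\geq400$ even. Let $H_m$ be the two-colorable graph whose classes are both labeled by the non-zero vectors of $\mathbb F_2^n$, with an edge between $u$ and $v$ when $u\cdot v=1$. Every vertex has degree $m/2$. Form the two-colorable graph $G_m$ from two copies of $\mathcal K_{q,q}$, with $q=m^2$, by placing $H_m$ between a color class of one and a color class of the other.

\begin{theorem}\label{thm:npt}
The state $\rho_{G_m}$ is NPT across every bipartition for all $s\geq1/m$. Nevertheless,
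$$
\tanh\frac{\ln m}{100m}\leq s_c(G_m)\leq\frac{\ln m}m.
$$
\end{theorem}
\begin{proof}
At $s=1/m$ we have $\kappa_1<q/2$, so (R2) and (R1) join each copy of $\mathcal K_{q,q}$. Every bipartition that splits one of the copies is therefore NPT. At $s=\ln m/m$ we have $\kappa_1<m/2$, and (R1) joins the two copies as well.

Across the remaining bipartition, the state is locally equivalent to $\rho_{H_m}$ and uncorrelated qubits. Partial transposition multiplies $K_S$ by $(-1)^{e(S)}$. The eigenvalue on the vector with every $K_v=-1$ is thus proportional to
$$
\lambda=\sum_{u,v\in\mathbb F_2^n}w(u)w(v)(-1)^{u\cdot v}.
$$
Here $w(u)$ is the sum of $(-s)^{|S|}$ over the sets $S$ of non-zero vectors that add to $u$. Its Fourier transform is $\prod_{u\neq0}(1-s(-1)^{u\cdot v})$. This equals a constant $c>0$ for $v\neq0$, and $ct^{m/2}$ for $v=0$. Hence $w(u)=c[\delta_{u,0}-(1-t^{m/2})/m]$, and
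$$
\lambda=c^2\left[2t^{m/2}-1+(1-t^{m/2})^2/m\right].
$$
This is negative for $s\geq1/m$, because $t^{m/2}\leq e^{-sm}$.

App.~\ref{app} shows that $\rho_{H_m}$ is undistillable at $s=\tanh[\ln m/(100m)]$, which completes the proof.
\end{proof}

For these graphs the star-based protocol is optimal up to a constant, whereas the PPT condition misses the threshold by a factor of order $\ln m$.

\subsection{Global Depolarizing Noise}

Now take $\rho\propto\id+x\ket G\bra G$. In \cite{KP} purification was shown to require $x>2$, but for longer chains the recurrence protocol was observed to stall at fidelity $2^{-N/2}$. The partial transpose for this noise model was revisited in \cite{Kay}, and we claim no novelty for the necessary condition below or for chains. Let $r$ be the largest entanglement of $\ket G$, in ebits, across any bipartition. It is the largest binary rank of the corresponding block of the adjacency matrix \cite{HEB}.

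\begin{theorem}\label{thm:white}
If $G$ is connected and two-colorable, then $\rho$ is purifiable if and only if $x>2^r$. For any connected graph, $x>2^r$ is necessary and $x>2^{N/2}$ is sufficient.
\end{theorem}
\begin{proof}
The partial transpose of $r$ Bell pairs has smallest eigenvalue $-2^{-r}$, which proves necessity.

Let $G$ be two-colorable and $x>2^r$. Hadamard gates on one color class turn $\ket G$ into the uniform superposition over a linear code $C$, of dimension $k$ say. Let $\rk A$ be the dimension of the restriction of $C$ to a vertex set $A$. The entanglement across $A|\bar A$ is $\rk A+\rk\bar A-k$. The matroid union theorem \cite{Oxley} states that
$$
\max_A(\rk A+\rk\bar A)=\min_T(|T|+2\rk\bar T).
$$
Apply Hadamard gates on a minimizing set $T$. The all-zero string then has probability $2^{k-2\rk\bar T-|T|}=2^{-r}$. This step is due to Dartois and Z\'emor \cite{DZ}, who used it to compute geometric entanglement. The result is a real stabilizer state, so it has amplitudes $\epsilon(z)2^{-r/2}$, with $\epsilon(z)=\pm1$, on a linear code $C'$.

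Consider any grouping into at least two parties, and let $C'_U$ be the subcode supported on party $U$. We show that some two parties can be joined.

Suppose first that $C'\neq\bigoplus_UC'_U$. Choose a word $z\in C'$ outside this sum that touches as few parties as possible. Its restriction to a non-empty proper subset of those parties is not in $C'$, since otherwise $z$ would be a sum of two words touching fewer parties. Each touched party projects onto the span of $\ket{0\ldots0}$ and $\ket{z_U}$. The others project onto $\ket{0\ldots0}$ and prepare $\ket0+\ket1$. Then $\Delta=x2^{-r}>1$, while $W(y)=1$ whenever $y$ separates two touched parties. Lemma~\ref{lem:dc} applies.

Suppose instead that $C'=\bigoplus_UC'_U$. The state is entangled, so $\epsilon$ is not a product of functions of the separate parties. There are thus $z\in C'$, $a\in C'_U$ and $b\in C'_V$, with $U\neq V$, such that
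$$
\epsilon(z)\epsilon(z+a)\epsilon(z+b)\epsilon(z+a+b)=-1.
$$
Projecting locally onto these four strings gives the two-qubit state $\id+x2^{2-r}\ket\phi\bra\phi$, with $\ket\phi$ maximally entangled. It is NPT, so $U$ and $V$ can be joined.

For a general graph we use two copies in a local Bell basis, as in Bell sampling \cite{Mont}. Choose a stabilizer $g$ that is not a product of single-party stabilizers, and that touches as few parties as possible. Let $g_y$ be its restriction to the parties with $y_U=1$. As before, if $y$ separates two touched parties then $g_y$ is not proportional to a stabilizer.

Each touched party projects its two copies onto the span of $\ket{\Phi_U}$ and $(g_U\otimes\id)\ket{\Phi_U}$, where $\ket{\Phi_U}\propto\sum_z\ket z\ket z$. The others project onto $\ket{\Phi_U}$ and prepare $\ket0+\ket1$. Since $\rho$ is real, the resulting matrix elements are proportional to $\Tr(g_y^\dagger\rho g_{y'}\rho)$. Thus $\Delta=x^2+2x$, while $W(y)=2^N+2x$ for separating $y$. Lemma~\ref{lem:dc} applies when $x^2>2^N$.
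\end{proof}

For every connected two-colorable graph, and for every connected graph with $r=N/2$, the optimal fidelity threshold is therefore
$$
f_{\text{threshold}}=\frac{2^r+1}{2^N+2^r}.
$$
The bound $3/(2^N+2)$ of \cite{KP} is tight only when $r=1$.

\section{Conclusions}

We have extended the optimality result for LR graphs to all triangle-free graphs, at the price of logarithmic factors in $1-2p$. The threshold is found exactly for the graphs of Corollary~\ref{cor:exact}, and up to a constant for almost all two-colorable graphs. The partial transpose does not determine it in general. Under global depolarizing noise, by contrast, the partial transpose gives the exact threshold of every two-colorable graph.

Two gaps remain for $Z$-noise. We do not know whether the factor $\ln N$ can be removed, so Theorem~\ref{thm:main} gives no better protocol for large graphs of bounded degree. Nor do we know whether the square root is needed when triangles are present. The protocols also rely on heavy post-selection, and we have made no attempt to optimize their rates.

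\appendix
\section{Undistillability of $\rho_{H_m}$}\label{app}

We use Theorems 7 and 9 of Johnston and Lovitz \cite{JL}, which build on \cite{Faisal,Blakaj}, in the following form. \emph{Let $m\geq8$. Take finitely many states on $\mathbb C^m\otimes\mathbb C^m$, each with ratio of largest to smallest eigenvalue at most $1+1/\sqrt{5m}$. Then their tensor product is undistillable.} Call a positive operator with such an eigenvalue ratio \emph{flat}.

We will write $\rho_{H_m}$ as a direct sum of local blocks, each a separable operator plus a flat one. This suffices. Undistillability means that the partial transpose of every tensor power is non-negative on vectors of Schmidt rank at most two \cite{HHH98}. Expanding a tensor power gives a sum of terms that each have this property.

Set $\Lambda=m^{1/100}\geq16$ and $s=\tanh\beta$, where $\beta=\ln\Lambda/m$.

\subsection{Reduction to Bell-Diagonal Blocks}

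Let $e_i$ be the unit vectors of $\mathbb F_2^n$. On each side of $H_m$, define
$$
\bar X_u=\prod_{i:u_i=1}X_{e_i},\qquad\bar Z_v=\prod_{u:u\cdot v=1}Z_u.
$$
These obey the relations of $n$ logical qubits. The operators $X_u\bar X_u$ commute with them and with each other, and their joint eigenspaces have dimension $m$. Within a pair of such eigenspaces, one on each side, the stabilizers of $H_m$ are $\pm\bar X_u\otimes\bar Z_u$ and $\pm\bar Z_v\otimes\bar X_v$.

Label the joint eigenvectors by $(\xi,\eta)$, so that the unsigned operators have eigenvalues $\chi_u(\xi)=(-1)^{u\cdot\xi}$ and $\chi_v(\eta)$. We identify functions of $(\xi,\eta)$ with diagonal operators. Up to a constant, each block of $\rho_{H_m}$ is then $P(\xi)Q(\eta)$, where
$$
P=e^h,\qquad h=\beta\sum_{u\neq0}\pm\chi_u,
$$
and $Q$ has the same form with its own signs.

Let $\|\cdot\|_F$ be the sum of the absolute values of the Fourier coefficients, which is submultiplicative. We have $\|h\|_F\leq\ln\Lambda$ and $\sum_\xi h(\xi)^2\leq(\ln\Lambda)^2$. Using $|e^h-1|\leq|h|\Lambda/\ln\Lambda$ gives
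\begin{equation}
\Lambda^{-1}\leq P\leq\Lambda,\quad\|P\|_F\leq\Lambda,\quad\sum_\xi(P-1)^2\leq\Lambda^2,
\label{eq:P}
\end{equation}
and the same holds for $Q$.

\subsection{Two Families of Separable Operators}

Each $\chi_u(\xi)\chi_v(\eta)$ is a product of two local Pauli operators. The local factors for $(u,v)$ and $(u',v')$ commute when $u\cdot v'=u'\cdot v$. A non-negative combination of terms whose local factors all commute is diagonal in a product basis, and so is separable. Two consequences follow.

(S1) For a subspace $T\subseteq\mathbb F_2^n$, any non-negative function of the cosets $\xi+T^\perp$ and $\eta+T$ is separable. Its Fourier terms all have $u\in T$ and $v\in T^\perp$.

(S2) For real functions $\phi$ and $\psi$, the operator
$$
2\|\phi\|_F\|\psi\|_\infty+\phi(\xi)\psi(\eta)
$$
is separable, and likewise with $\xi$ and $\eta$ exchanged. To see this, expand $\phi$ in the $\chi_u$. For each $u$, split $\psi$ into $\psi_\pm(\eta)=[\psi(\eta)\pm\psi(\eta+u)]/2$. The product $u\cdot v$ is constant over the Fourier terms of each part, and $|\psi_\pm|\leq\|\psi\|_\infty$. So $\|\psi\|_\infty+\chi_u\psi_\pm$ and $\|\psi\|_\infty-\chi_u\psi_\pm$ are separable, and summing gives the claim.

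\subsection{Decomposing a Block}

Define
$$
A=\{\xi:|P-1|>\Lambda^{-15}\},\quad B=\{\eta:|Q-1|>\Lambda^{-4}\}.
$$
By Eqn.~(\ref{eq:P}), $|A|\leq\Lambda^{32}$ and $|B|\leq\Lambda^{10}$. Let $P_0$ equal $P$ on $A$ and 1 elsewhere, and define $Q_0$ from $B$ in the same way. The indicator of a point has $\|\cdot\|_F=1$, so $\|P_0\|_F\leq\Lambda^{34}$ and $\|Q_0\|_F\leq\Lambda^{12}$.

Choose a uniformly random subspace $T$ of dimension $n/2$. Let $P_T(\xi)$ be the value of $P$ at the first point of $A$, in a fixed order, that lies in $\xi+T^\perp$. If there is no such point, let $P_T(\xi)=1$. Define $Q_T(\eta)$ similarly from $B$ and $\eta+T$. By (S1), $P_TQ_T-\Lambda^{-2}$ is separable.

The difference $P_T(\xi)-P_0(\xi)$ is at most $\Lambda$ in modulus, and vanishes unless $\xi+T^\perp$ contains a point of $A$ other than $\xi$. The same holds for $Q_T-Q_0$. For non-zero $\xi'$ and $\eta'$, each of the events $\xi'\in T^\perp$ and $\eta'\in T$ has probability at most $1/\sqrt m$. Both occur with probability at most $2/m$, because given $\eta'\in T$, the space $T^\perp$ is uniformly random within a hyperplane. Union bounds therefore give
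$$
\mathbb E\,P_TQ_T=P_0Q_0+f(\xi)Q_0+P_0\,g(\eta)+E(\xi,\eta),
$$
where $f=\mathbb E(P_T-P_0)$, $g=\mathbb E(Q_T-Q_0)$, and
$$
|f|\leq\frac{\Lambda^{33}}{\sqrt m},\qquad|g|\leq\frac{\Lambda^{11}}{\sqrt m},\qquad|E|\leq\frac{2\Lambda^{44}}m.
$$
Consequently,
\begin{align*}
PQ={}&\left[\mathbb E\,P_TQ_T-\Lambda^{-2}\right]\\
&+\big[8\Lambda^{-3}+P(Q-Q_0)+(P-P_0)Q_0\\
&\qquad-fQ_0-P_0g\big]\\
&+\left[\Lambda^{-2}-8\Lambda^{-3}-E\right].
\end{align*}

The first bracket is separable. In the second, use $\sqrt m=\Lambda^{50}$. For each of the four products, the norm $\|\cdot\|_F$ of one factor times the norm $\|\cdot\|_\infty$ of the other is at most $\Lambda^{-3}$. That bracket is thus separable by (S2).

In the third bracket the constant is at least $\Lambda^{-2}/2$, and $|E|\leq2\Lambda^{-6}/\sqrt m$. Its eigenvalue ratio is at most $1+12\Lambda^{-4}/\sqrt m<1+1/\sqrt{5m}$, so it is flat. This is the required decomposition.

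\end{document}
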